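\documentclass[aps,prl,reprint,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,physics}
\usepackage[hidelinks]{hyperref}

\begin{document}
\title{Source-free non-Abelian gauge dynamics from single-atom tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Physical states of quantum chromodynamics satisfy Gauss's law without background color charge.
A cold-atom simulator has recently shown coherent meson--baryon conversion in a truncated SU(2) lattice gauge theory, but in a sector with a static adjoint charge on every site \cite{wang2026}.
That sector contains neither the flux-free vacuum nor extended mesons.
Here we show theoretically that first-order resonant tunneling can generate the complete source-free sector of the same theory.
One spin-$\tfrac12$ atom per link suffices: its position records the color-electric flux, and the atomic spin carries baryon number.
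With the tunneling modulated at four frequencies, the resonant part of a two-orbital Hubbard Hamiltonian equals the gauge Hamiltonian, at any mass, gauge coupling and baryon density.
Keeping one of the four frequencies returns the model realized in the experiment.
We bound the error of local observables uniformly in the chain length and identify a set of separated resonances for $^{171}$Yb.
With more atoms per link, the method extends in principle to SU(3), and to every SU($N$) at any flux truncation.
These results give an analog route to confinement and string breaking in non-Abelian theories without background charges.
\end{abstract}

\maketitle

Quarks are confined by strings of color-electric flux, which can stretch and then break by creating quark--antiquark pairs.
Lattice gauge theory (LGT) describes this process nonperturbatively \cite{wilson1974,kogut1975}, but sign problems obstruct Monte Carlo calculations in real time \cite{troyer2005}.
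Digital processors have begun to follow SU(2) hadrons and strings \cite{ilcic2026,john2026}, recently with dynamical fermions and link representations up to $j=1$ \cite{kaji2026}.
Their circuit depth grows with the simulated time, which motivates analog approaches.

Most analog proposals store color in atomic internal states and obtain the matter--gauge coupling from collisions or higher-order tunneling \cite{zohar2013,banerjee2013,surace2024,halimeh2024,depaciani2025}.
The resulting models often differ from the Kogut--Susskind Hamiltonian.
For example, the detailed alkaline-earth scheme of Ref.~\cite{surace2024} has an additional local U(1) symmetry, a constant electric energy and extra interactions at the order of the hopping.
A Hubbard-model proposal based on gauge-invariant variables approximates the weak- and strong-coupling regimes \cite{dasgupta2022}.
Wang \emph{et al.}\ instead found an exact projected mapping based on first-order tunneling, and realized it with $^{87}$Rb \cite{wang2026}.
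Their mapping requires the nonzero Gauss charge $\hat{\mathbf G}_\ell^2=2$ at every site.
Of the four kinds of hopping process in the source-free theory, it retains one.

Here we construct a first-order tunneling scheme that produces all four, with the correct amplitudes and signs.
To our knowledge, it is the first exact mapping of the source-free SU(2) theory with dynamical fermions onto resonant single-atom tunneling with on-site interactions.
We prove that the full driven dynamics converges to the gauge dynamics, and extend the construction to higher truncations and to SU($N$).
The work is analytical, and we report no experiment or numerical simulation.

\section{Implementing the source-free theory with atoms}

The target is the Hamiltonian studied in Ref.~\cite{wang2026}, on an open chain of $L$ sites ($\hbar=1$, $\kappa>0$),
\begin{equation}
\begin{split}
\hat H_{\rm LGT}={}&-\kappa\sum_{\ell,c,c'}
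\bigl(\hat\psi^\dagger_{\ell c}\hat U_\ell^{cc'}\hat\psi_{\ell+1,c'}+{\rm h.c.}\bigr)\\
&+m\sum_\ell(-1)^\ell\hat n_\ell+\frac{g^2}{2}\sum_\ell\hat E_\ell^2 .
\end{split}
\label{eq:lgt}
\end{equation}
Here $\hat\psi_{\ell c}$ is a two-color staggered fermion with occupation $\hat n_\ell$, and link $\ell$ joins sites $\ell$ and $\ell+1$.
Each link is truncated to $j=0,\tfrac12$ \cite{zohar2015}, and we call $f_\ell=2j_\ell$ its flux.
We impose the source-free Gauss law $\hat{\mathbf G}_\ell\ket\Psi=0$.
This leaves six states per site \cite{calajo2024}.
Occupations $n=0,2$ have equal flux $f$ on both sides and are written $0_f$ and $2_f$.
Occupation $n=1$ either opens a string ($1_+$) or closes one ($1_-$).

On the atomic side, each link is a double well that holds one spin-$\tfrac12$ fermion.
The right well of one link coincides with the left well of the next, and together they form a lattice site.
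Even and odd links are loaded with different electronic orbitals, such as the $^1S_0$ and $^3P_0$ states of $^{171}$Yb, in an orbital-dependent superlattice.
Two atoms on site $\ell$ have interaction energy $u_\ell$ in the spin singlet and $v_\ell$ in the triplet \cite{gorshkov2010}.
Both energies alternate between the sublattices.
Writing $\hat a_{\ell\sigma}$ and $\hat b_{\ell\sigma}$ for the modes at site $\ell$ that belong to its right and left links, we have
\begin{equation}
\begin{split}
\hat H_{\rm at}={}&-\sum_{\ell,\sigma}\bigl[J_\ell(t)\,\hat b^\dagger_{\ell+1,\sigma}\hat a_{\ell\sigma}+{\rm h.c.}\bigr]\\
&+\sum_\ell\bigl(u_\ell\hat\Pi^S_\ell+v_\ell\hat\Pi^T_\ell\bigr)\\
&+\sum_\ell\bigl[\Delta\,\ell\,\hat n^{\rm at}_\ell+\delta(-1)^\ell\hat Z_\ell\bigr].
\end{split}
\label{eq:atoms}
\end{equation}
The operators $\hat\Pi^{S,T}_\ell$ project onto singlet and triplet pairs, $\hat n^{\rm at}_\ell$ counts atoms and $\hat Z_\ell=\hat n^{\rm at}_{\ell\uparrow}-\hat n^{\rm at}_{\ell\downarrow}$.
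The last line contains a tilt $\Delta$ and a staggered Zeeman energy $\delta$.

\begin{table}[b]
\caption{\textbf{Encoding of the six Gauss-singlet site states.}
The state $\ket{a_\sigma}$ or $\ket{b_\sigma}$ has one atom in that mode, $\ket\varnothing$ is empty, and
$\ket S=(\hat b^\dagger_\uparrow\hat a^\dagger_\downarrow-\hat b^\dagger_\downarrow\hat a^\dagger_\uparrow)\ket\varnothing/\sqrt2$.}
\label{tab:code}
\begin{ruledtabular}
\begin{tabular}{ccc}
Site state & $(f_{\ell-1},n_\ell,f_\ell)$ & Atomic state\\ \hline
$0_0$ & $(0,0,0)$ & $\ket{a_\downarrow}$\\
$2_0$ & $(0,2,0)$ & $(-1)^\ell\ket{a_\uparrow}$\\
$0_1$ & $(1,0,1)$ & $\ket{b_\downarrow}$\\
$2_1$ & $(1,2,1)$ & $(-1)^\ell\ket{b_\uparrow}$\\
$1_+$ & $(0,1,1)$ & $\ket\varnothing$\\
$1_-$ & $(1,1,0)$ & $(-1)^{\ell+1}\ket S$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:code} defines the encoding $\mathcal V$.
An atom sits in its left well when the link has $j=0$ and in its right well when $j=\tfrac12$.
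The matter occupation is $n_\ell=1+Z_\ell$, so the net baryon number is the total spin projection.
The encoded space consists of all atomic states without an on-site triplet.
The double-well links and the use of the singlet--triplet splitting come from rishon proposals \cite{banerjee2013,surace2024,halimeh2024}, where spin represents color and further atoms represent quarks.
Here spin distinguishes empty from doubly occupied matter sites, as in Shiba's transformation of the Hubbard model \cite{shiba1972}, and no matter atoms are needed.

Projecting ordinary tunneling onto this space gives the right transitions, but not the right amplitudes.
We find that a single correction suffices: tunneling into an occupied site must be twice as strong as tunneling into an empty one.
Multifrequency modulation gives this kind of occupation-dependent control \cite{ma2011,cardarelli2016}.
The required waveform is
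\begin{equation}
J_\ell(t)=\kappa\bigl(1+e^{iu_\ell t}\bigr)\bigl(1+2e^{-iu_{\ell+1}t}\bigr).
\label{eq:drive}
\end{equation}
For generic interactions with $u_\ell\ne u_{\ell+1}$, each of its four tones is resonant with one allowed process, and none creates a triplet.
The resonant Hamiltonian $\hat H_{\rm res}$ then satisfies, up to an additive constant,
\begin{equation}
\hat H_{\rm res}\mathcal V=\mathcal V\hat H_{\rm LGT}\big|_{\mathbf G=0},
\quad m=\delta,\quad g^2=\tfrac83\Delta .
\label{eq:identity}
\end{equation}
This identity holds for every chain length and baryon number (Sec.~\ref{sm:lgt}).

The scheme uses four single-atom states per site, against two in Ref.~\cite{wang2026}.
Four is the minimum for a site-by-site encoding with single-atom hops and at most two atoms per site (Sec.~\ref{sm:minimal}).

\section{Strings and meson--baryon conversion}

The flux-free bare vacuum is an atomic product state, with every atom in its left well and alternating spins.
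A meson of length $d$ consists of a hole and a singlet pair $d$ sites apart.
The $d$ atoms on the intervening links have each moved one site uphill, at a total cost $d\Delta$.
The tilt is therefore the bare string tension.
The four tones create a pair in the vacuum, move either end of a string, and break a string in its interior.
Site-, orbital- and spin-resolved detection gives every $n_\ell$ and $f_\ell$ directly.

Consider an even--odd cell whose two exterior links have flux $f$.
Its meson couples to the baryon--antibaryon pair and to the vacuum with matrix elements of magnitude $2^{1/2-f}\kappa$.
Relative to the meson, these two states have energies
\begin{equation}
\varepsilon_{B,V}=\pm2m-(-1)^f\,\frac{3g^2}{8}.
\end{equation}
The case $f=1$ is the conversion observed in Ref.~\cite{wang2026}, which is resonant at the negative mass $m=-3g^2/16$.
In the flux-free vacuum, conversion is resonant at the positive mass $m=3g^2/16$, and its matrix element is twice as large.
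Both cases occur in one chain, inside and outside a string.

The earlier model is itself a special case.
Set both boundary fluxes to one and keep only the string-breaking tone $\kappa e^{iu_\ell t}$.
The states without any $0_0$ or $2_0$ site then form an invariant subspace.
On it, the dynamics is the compression of Eq.~\eqref{eq:lgt}, because every other process involves such a site.
Reference~\cite{wang2026} shows that this compression is unitarily equivalent to its $\mathbf G^2=2$ Hamiltonian.
For $L=20$ and zero baryon number, that sector has $8\,097\,453$ states.
The source-free sector has one state for each sequence in $\{0,1,2\}^{20}$ with sum 20, or $377\,379\,369$ in all.

\section{Accuracy and energy scales}

Each tone also drives the other processes off resonance.
Let $(u,v)$ and $(u',v')$ be the interactions on the two sublattices.
The smallest relevant detuning is
\begin{equation}
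\begin{split}
\Gamma=\min\{&|u|,\,|u\pm u'|,\,|v|,\,|v-u|,\\
&|v\pm u'|,\,|v-u\pm u'|\},
\end{split}
\label{eq:gap}
\end{equation}
where the minimum also runs over the exchange of primed and unprimed symbols.
Let $\hat O$ be an observable on $w$ consecutive sites that commutes with the interactions.
Examples are the flux, the hadron densities, their local correlations and the triplet projector.
For every encoded initial state, we prove that
\begin{equation}
\bigl|\langle\hat O\rangle_{\rm at}-\langle\hat O\rangle_{\rm LGT}\bigr|
\le66\,\xi\,\|\hat O\|\,(w+\lambda t)(1+\lambda t),
\label{eq:bound}
\end{equation}
with $\xi=42\kappa/\Gamma$ and $\lambda=8\kappa+2|\Delta|+4|\delta|$ (Sec.~\ref{sm:error}).
On the gauge side, $\hat O$ stands for $\mathcal V^\dagger\hat O\mathcal V$.
The bound does not depend on $L$, and it also covers ramps of $m$ and $g^2$ if $\lambda$ is maximized over the ramp.
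At fixed gauge parameters and time, the error vanishes at least as fast as $\kappa/\Gamma$.

For $^{171}$Yb, the measured singlet and triplet scattering lengths are $240(4)$ and $389(4)$ Bohr radii, and both pair states are long-lived \cite{bettermann2020}.
Lossy pairs of $^3P_0$ atoms cannot form in Eq.~\eqref{eq:atoms}.
In the single-band approximation $v/u=v'/u'\simeq1.62$.
Choosing $u'=0.81u$ then gives $\Gamma\simeq0.19u$.
As an illustration, $u/h=3$~kHz and $\kappa/h=20$~Hz give $\Gamma/h\simeq570$~Hz and a peak tunneling rate of 120~Hz.
The largest ratio of tone amplitude to detuning is at most $2\kappa/\Gamma\simeq0.07$.
The corresponding ratio for the reference quench of Ref.~\cite{wang2026} is $0.17$, at a coupling about five times larger.
These figures are estimates of scale.
The constants in Eq.~\eqref{eq:bound} are too conservative to certify this particular working point.

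\section{Higher truncations and SU(3)}

The construction rests on two properties.
Each gauge transition moves one atom, and the two sites involved contain all the information that fixes its amplitude.
Both can be arranged for any SU($N$).

Retain all link representations whose reduced Young diagrams have at most $F$ columns; for SU(2), $F=2j_{\max}$.
A quark hop changes the length of one row of one diagram by one box.
We store each row length in a cyclic Gray code, as is done for digital simulation \cite{sawaya2020}, with each bit given by the position of one atom in its double well.
This requires
\begin{equation}
k=N\max\{2,\lceil\log_2(F+1)\rceil\}
\label{eq:k}
\end{equation}
atoms per link and $2k$ internal states.
For generic on-site density interactions, there is a finite set of tones, independent of $L$, whose resonant Hamiltonian is exactly the source-free truncated SU($N$) theory (Sec.~\ref{sm:sun}).
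A bound of the form~\eqref{eq:bound} applies again.
Four atoms per link reach $j_{\max}=\tfrac32$ for SU(2).
Six reach SU(3) with the $\mathbf 3$, $\mathbf 6$, $\mathbf 8$, $\mathbf{10}$ and $\mathbf{15}$ representations and their conjugates.
This is an existence result: it needs state-selective modulation, many tones and site occupations at which three-body loss would matter.

\section{Discussion and Outlook}

Background color charges are not needed to obtain non-Abelian gauge dynamics from resonant tunneling.
One atom per link gives the full source-free SU(2) theory at $j_{\max}=\tfrac12$, with an electric energy and a mass that can be tuned independently.
Color is eliminated before the encoding, so the simulator gives access to gauge-invariant observables only.

Our statements concern the Hubbard model of Eq.~\eqref{eq:atoms}.
An experiment must also control higher bands, density-assisted tunneling, tunneling between links and inhomogeneity on the scale of $\kappa$.
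A band-structure study of these effects is the next step.
It would prepare the way for observing the breaking of long SU(2) strings, and for comparing hadron conversion inside and outside them.

\begin{thebibliography}{99}
\bibitem{wang2026} T.-Y. Wang, W.-Y. Zhang \emph{et al.}, Coherent meson--baryon conversion in a cold-atom non-Abelian lattice gauge simulator, arXiv:2611.31888 (2026).
\bibitem{wilson1974} K. G. Wilson, Phys. Rev. D \textbf{10}, 2445 (1974).
\bibitem{kogut1975} J. Kogut and L. Susskind, Phys. Rev. D \textbf{11}, 395 (1975).
\bibitem{troyer2005} M. Troyer and U.-J. Wiese, Phys. Rev. Lett. \textbf{94}, 170201 (2005).
\bibitem{ilcic2026} F. Il\v{c}i\'c \emph{et al.}, arXiv:2602.18080 (2026).
\bibitem{john2026} M. John \emph{et al.}, arXiv:2605.05841 (2026).
\bibitem{kaji2026} T. Kaji \emph{et al.}, arXiv:2610.24091 (2026).
\bibitem{zohar2013} E. Zohar, J. I. Cirac and B. Reznik, Phys. Rev. Lett. \textbf{110}, 125304 (2013); Phys. Rev. A \textbf{88}, 023617 (2013).
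\bibitem{banerjee2013} D. Banerjee \emph{et al.}, Phys. Rev. Lett. \textbf{110}, 125303 (2013).
\bibitem{surace2024} F. M. Surace, P. Fromholz, F. Scazza and M. Dalmonte, Quantum \textbf{8}, 1359 (2024).
\bibitem{halimeh2024} J. C. Halimeh, L. Homeier, A. Bohrdt and F. Grusdt, PRX Quantum \textbf{5}, 030358 (2024).
\bibitem{depaciani2025} G. De Paciani, L. Homeier, J. C. Halimeh, M. Aidelsburger and F. Grusdt, arXiv:2506.14747 (2025).
\bibitem{dasgupta2022} R. Dasgupta and I. Raychowdhury, Phys. Rev. A \textbf{105}, 023322 (2022).
\bibitem{zohar2015} E. Zohar and M. Burrello, Phys. Rev. D \textbf{91}, 054506 (2015).
\bibitem{calajo2024} G. Calaj\'o \emph{et al.}, PRX Quantum \textbf{5}, 040309 (2024).
\bibitem{gorshkov2010} A. V. Gorshkov \emph{et al.}, Nat. Phys. \textbf{6}, 289 (2010).
\bibitem{shiba1972} H. Shiba, Prog. Theor. Phys. \textbf{48}, 2171 (1972).
\bibitem{ma2011} R. Ma \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 095301 (2011).
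\bibitem{cardarelli2016} L. Cardarelli, S. Greschner and L. Santos, Phys. Rev. A \textbf{94}, 023615 (2016).
\bibitem{bettermann2020} O. Bettermann \emph{et al.}, arXiv:2003.10599 (2020).
\bibitem{sawaya2020} N. P. D. Sawaya \emph{et al.}, npj Quantum Inf. \textbf{6}, 49 (2020).
\bibitem{riegger2018} L. Riegger \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 143601 (2018).
\bibitem{lsh} I. Raychowdhury and J. R. Stryker, Phys. Rev. D \textbf{101}, 114502 (2020); S. V. Kadam, I. Raychowdhury and J. R. Stryker, Phys. Rev. D \textbf{107}, 094513 (2023).
\bibitem{abanin2017} D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
\bibitem{gong2020} Z. Gong, N. Yoshioka, N. Shibata and R. Hamazaki, Phys. Rev. Lett. \textbf{124}, 210606 (2020).
\bibitem{lr} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972); C.-F. Chen and A. Lucas, Commun. Math. Phys. \textbf{385}, 1273 (2021).
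\bibitem{fulton} W. Fulton and J. Harris, \emph{Representation Theory: A First Course} (Springer, 1991).
\end{thebibliography}

\onecolumngrid
\newpage
\begin{center}\textbf{METHODS AND SUPPLEMENTARY MATERIALS}\end{center}
\setcounter{secnumdepth}{3}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}

\section{Atomic implementation}
\label{sm:atoms}

\subsection{Two-orbital Hubbard chain}

The sites are $\ell=0,\ldots,L-1$, and each dynamical link $\ell=0,\ldots,L-2$ holds one atom.
Immobile atoms fix the boundary fluxes.
Site $0$ has a $b$ atom if and only if $f_{-1}=1$, and site $L-1$ has an $a$ atom if and only if $f_{L-1}=0$.
Because the atom number on each link is conserved, a site contains at most one $a$ atom and one $b$ atom.
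We restrict all operators to the resulting nine states per site.
The hopping operator
$\hat A_\ell=\sum_\sigma\hat b^\dagger_{\ell+1,\sigma}\hat a_{\ell\sigma}$
then has unit norm.
The flux is $f_\ell=n^b_{\ell+1}$, where $\hat n^b_\ell=\sum_\sigma\hat b^\dagger_{\ell\sigma}\hat b_{\ell\sigma}$.
Up to a constant, the last line of Eq.~\eqref{eq:atoms} is
\begin{equation}
\hat D=\sum_\ell\bigl[\Delta\,\hat n^b_\ell+\delta(-1)^\ell\hat Z_\ell\bigr].
\label{eq:D}
\end{equation}
We order creation operators by site, with $b$ before $a$ on each site.
This is the same as ordering the atoms by link, so tunneling produces no fermionic signs.

Orbital-dependent lattices have been demonstrated for ytterbium \cite{riegger2018}.
An alternating transverse confinement can stagger the interactions, and vector light shifts matched between the two orbitals can provide $\delta$.
The magnitude of $J_\ell(t)$ is set by the barrier of the double well, and its phase by the time integral of an additional bias between the wells.

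\subsection{Resonant channels and detunings}
\label{sm:channels}

Let $\hat H_0$ be the interaction term in Eq.~\eqref{eq:atoms}, which commutes with $\hat D$.
Let $\hat\Pi^1_\ell$ project onto single occupation, and define $E^1_\ell=0$, $E^S_\ell=u_\ell$ and $E^T_\ell=v_\ell$.
We resolve a hop by the state $X$ of the departure site before it and the state $Y$ of the arrival site after it:
\begin{equation}
\hat A_\ell^{XY}=\hat\Pi^Y_{\ell+1}\hat A_\ell\hat\Pi^X_\ell,\qquad
e^{i\hat H_0t}\hat A_\ell e^{-i\hat H_0t}
=\sum_{X,Y\in\{1,S,T\}}e^{i(E^Y_{\ell+1}-E^X_\ell)t}\hat A^{XY}_\ell .
\end{equation}
The waveform~\eqref{eq:drive} can be written as
\begin{equation}
J_\ell(t)=\kappa\sum_{X',Y'\in\{1,S\}}c_{Y'}\,e^{-i(E^{Y'}_{\ell+1}-E^{X'}_\ell)t},
\qquad c_1=1,\quad c_S=2 .
\end{equation}
In the interaction picture of $\hat H_0$, the terms with $(X,Y)=(X',Y')$ are static and give
\begin{equation}
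\hat H_{\rm res}=\hat D-\kappa\sum_\ell
\bigl(\hat A^{11}_\ell+2\hat A^{1S}_\ell+\hat A^{S1}_\ell+2\hat A^{SS}_\ell+{\rm h.c.}\bigr).
\label{eq:res}
\end{equation}
This operator creates no triplets, so it preserves the encoded space.
Both $\hat A^{TT}_\ell$ and its adjoint annihilate that space, and we need no condition on their frequency.

Every remaining term oscillates at the frequency
$(E^Y_{\ell+1}-E^{Y'}_{\ell+1})-(E^X_\ell-E^{X'}_\ell)$.
Each bracket equals $0$ or $\pm u$ if its unprimed label is $1$ or $S$, and equals $v$ or $v-u$ if that label is $T$, with $u$ and $v$ taken on the corresponding site.
At most one label is $T$, and the two pairs of labels do not coincide.
The possible magnitudes are therefore those listed in Eq.~\eqref{eq:gap}.
The amplitudes of these terms sum to $8\times6\kappa-6\kappa=42\kappa$ on each link, excluding Hermitian conjugates.

For the ytterbium example, $(u,u',v,v')\simeq(1,0.81,1.62,1.31)\,u$.
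The smallest entries of Eq.~\eqref{eq:gap} are $|u-u'|\simeq|v-u-u'|\simeq0.19u$, followed by $|v'-u|\simeq0.31u$.

\section{Source-free SU(2) theory and its atomic encoding}
\label{sm:lgt}

The gauge-invariant basis and its hopping amplitudes are known \cite{calajo2024,lsh}.
We rederive them to fix the signs, and then compare them with Eq.~\eqref{eq:res}.

\subsection{Gauss-singlet basis}

A site couples its matter color to two link ends, each of spin $0$ or $\tfrac12$.
A singlet exists exactly when zero or two of these three spins equal $\tfrac12$, and it is then unique.
Hence there is one basis state for each sequence $n_\ell\in\{0,1,2\}$ with $f_\ell\equiv f_{\ell-1}+n_\ell\pmod2$ and the chosen boundary fluxes.
We represent a nonzero boundary flux by an immobile quark on site $-1$ or $L$.

Regard a state as a function of the link matrices $U_\ell\in{\rm SU}(2)$ with values in the fermionic Fock space, using the normalized Haar measure.
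The truncated transporter multiplies by $U_\ell$ and then projects onto $j\le\tfrac12$ \cite{zohar2015}.
Define
\begin{equation}
\hat\phi_\ell=U_{-1}U_0\cdots U_{\ell-1}\hat\psi_\ell,\qquad
\hat P_{pq}=\sum_{c,c'}\epsilon_{cc'}\hat\phi^\dagger_{pc}\hat\phi^\dagger_{qc'}=\hat P_{qp},
\qquad \epsilon=i\sigma^y .
\end{equation}
For fixed link matrices, the $\hat\phi_{\ell c}$ are canonical fermions.
The operators $\hat P_{pq}$ commute with one another, and they are gauge invariant because $\epsilon$ is an invariant tensor.
For $p<q$, $\hat P_{pq}$ depends only on $U_p,\ldots,U_{q-1}$ and carries $j=\tfrac12$ on each of these links.

To build a basis state, pair the singly occupied sites consecutively from the left.
Act on the empty state with $\hat P_{pq}/\sqrt2$ for each pair $(p,q)$ and with $\hat{\mathcal B}_p=\hat P_{pp}/2$ for each doubly occupied site.
The factors act on different sites, so the result has unit norm for every choice of link matrices.

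\subsection{Gauge hopping amplitudes}

Before truncation, the hopping on link $\ell$ is $-\kappa\hat X_\ell$, where
$\hat X_\ell=\hat T_{\ell,\ell+1}+\hat T_{\ell+1,\ell}$ and $\hat T_{rs}=\sum_c\hat\phi^\dagger_{rc}\hat\phi_{sc}$.
The operator $\hat T_{rs}$ annihilates the empty state, and
\begin{equation}
[\hat T_{rs},\hat P_{pq}]=\delta_{sp}\hat P_{rq}+\delta_{sq}\hat P_{pr},\qquad
\hat P_{pr}\hat P_{rq}=-\hat P_{pq}\hat{\mathcal B}_r,\qquad
\hat P_{pr}\hat{\mathcal B}_r=0 .
\label{eq:rules}
\end{equation}
The second relation follows from $\hat\phi^\dagger_{rc}\hat\phi^\dagger_{rc'}=\epsilon_{cc'}\hat{\mathcal B}_r$ and $\epsilon^3=-\epsilon$.
The third is the Pauli principle.

Apply these rules to the nine configurations of sites $(r,s)=(\ell,\ell+1)$ with $f_\ell=0$.
A string end next to an empty site simply changes its index.
A baryon gives $[\hat T_{rs},\hat{\mathcal B}_s]=\hat P_{rs}$.
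If site $r$ is empty, this is $\sqrt2$ times a normalized string.
If a string ends at $r$, it gives $\hat P_{pr}\hat P_{rs}=-\hat P_{ps}\hat{\mathcal B}_r$.
For two adjacent strings, $\hat T_{rs}$ turns $\tfrac12\hat P_{pr}\hat P_{sq}$ into $-\tfrac12\hat P_{pq}\hat{\mathcal B}_r$.
Including the mirror images of these cases, we obtain
\begin{equation}
\begin{aligned}
&\hat X_\ell\ket{0_0,1_+}=\ket{1_+,0_1},&&
\hat X_\ell\ket{2_0,1_+}=-\ket{1_+,2_1},\\
&\hat X_\ell\ket{2_0,0_0}=\hat X_\ell\ket{0_0,2_0}=\sqrt2\ket{1_+,1_-},\qquad&&
\hat X_\ell\ket{0_0,0_0}=\hat X_\ell\ket{2_0,2_0}=0,\\
&\hat X_\ell\ket{1_-,1_+}=-\tfrac1{\sqrt2}\bigl(\ket{2_1,0_1}+\ket{0_1,2_1}\bigr),\\
&\hat X_\ell\ket{1_-,0_0}=\ket{0_1,1_-},&&
\hat X_\ell\ket{1_-,2_0}=-\ket{2_1,1_-}.
\end{aligned}
\label{eq:gaugehop}
\end{equation}
All final states have $j_\ell=\tfrac12$, so the truncation does not affect them.
Since hopping changes $j_\ell$ by $\pm\tfrac12$, these elements and their Hermitian conjugates determine the truncated operator completely.

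\subsection{State map and Hamiltonian identity}

The site states in Table~\ref{tab:code} are orthonormal and span the complement of the triplet.
Two neighboring sites agree on their shared flux exactly when that link holds one atom.
Thus $\mathcal V$ is a unitary map from the source-free sector onto the triplet-free atomic space.

Write $\ket S=\sum_{\sigma,\tau}\epsilon_{\sigma\tau}\hat b^\dagger_\sigma\hat a^\dagger_\tau\ket\varnothing/\sqrt2$, with $\epsilon_{\uparrow\downarrow}=1$.
The four resonant channels act as
\begin{equation}
\begin{aligned}
\hat A^{11}_\ell\ket{a_\sigma,\varnothing}&=\ket{\varnothing,b_\sigma},\\
2\hat A^{1S}_\ell\ket{a_\sigma,a_\tau}&=\sqrt2\,\epsilon_{\sigma\tau}\ket{\varnothing,S},\\
\hat A^{S1}_\ell\ket{S,\varnothing}&=\tfrac1{\sqrt2}\bigl(\ket{b_\uparrow,b_\downarrow}-\ket{b_\downarrow,b_\uparrow}\bigr),\\
2\hat A^{SS}_\ell\ket{S,a_\rho}&=\sum_{\sigma,\tau}\epsilon_{\sigma\tau}\epsilon_{\tau\rho}\ket{b_\sigma,S}=-\ket{b_\rho,S}.
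\end{aligned}
\label{eq:atomhop}
\end{equation}
The magnitudes agree line by line with Eq.~\eqref{eq:gaugehop}.
To check the signs, let $\eta=(-1)^\ell$.
On the sites $(\ell,\ell+1)$, Table~\ref{tab:code} attaches the phases $(\eta,-\eta)$ to a doubly occupied matter site and $(-\eta,\eta)$ to $1_-$.
\begin{itemize}
\item In the first line, displacing a doubly occupied site gives $-1$, and displacing an empty one gives $+1$.
\item In the second line, $\ket{2_0,0_0}$ and $\ket{0_0,2_0}$ map to $\eta\ket{a_\uparrow,a_\downarrow}$ and $-\eta\ket{a_\downarrow,a_\uparrow}$.
Both are sent to $\sqrt2\,\eta\ket{\varnothing,S}=\sqrt2\,\mathcal V\ket{1_+,1_-}$.
\item In the third line, $\ket{1_-,1_+}$ maps to $-\eta\ket{S,\varnothing}$.
It is sent to $-\eta(\ket{b_\uparrow,b_\downarrow}-\ket{b_\downarrow,b_\uparrow})/\sqrt2=-\mathcal V(\ket{2_1,0_1}+\ket{0_1,2_1})/\sqrt2$.
\item In the fourth line, displacing $1_-$ cancels the atomic minus sign.
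Displacing a doubly occupied site as well restores it.
\end{itemize}
All signs therefore agree.

Finally, $Z_\ell=n_\ell-1$ on all six encoded site states, and $E^2_\ell=3f_\ell/4$.
Up to a constant, $\hat D$ is thus the sum of the mass and electric energies for $m=\delta$ and $3g^2/8=\Delta$.
This proves Eq.~\eqref{eq:identity}.

\subsection{Minimum number of atomic components}
\label{sm:minimal}

Consider any encoding that maps the six states of each site to orthonormal states of one lattice site, with definite atom numbers $\nu(\cdot)\le2$.
The map may differ between sites.
Suppose that every nonzero transition in Eq.~\eqref{eq:gaugehop} moves one atom across the bond.

At a bulk site, each of $0_0,2_0,0_1,2_1$ is connected to both $1_+$ and $1_-$.
These two groups of states therefore have opposite number parity.
The transitions $2_0\to1_+$ and $1_-\to0_1$ accompany the same change $0_0\to1_-$ of the right neighbor, so they change $\nu$ equally.
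The same holds for $0_0\to1_+$ and $1_-\to2_1$.
Hence
\begin{equation}
\nu(2_0)+\nu(0_1)=\nu(0_0)+\nu(2_1)=\nu(1_+)+\nu(1_-).
\end{equation}
If $\nu(1_\pm)=1$, each of the first two sums is $0+2$.
This would require two orthogonal empty states, which is impossible.
Therefore $\nu(1_\pm)$ is even, and the other four states each contain one atom.
At least four single-atom states per site are required.

\section{Error bound for the driven dynamics}
\label{sm:error}

We combine one averaging transformation with a Lieb--Robinson estimate, following the strategy of Refs.~\cite{abanin2017,gong2020}.
All operators below have even fermion parity, so operators on disjoint sets of sites commute.
We omit hats in this section.

\subsection{Slow and fast terms}

In the interaction picture, write the Hamiltonian as $K(t)+\Phi(t)=\sum_\ell(K_\ell+\Phi_\ell)$, with each term acting on one bond.
The slow part $K$ consists of $H_{\rm res}$ and the $TT$ channel.
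It preserves the encoded space and generates the gauge dynamics there.
The fast part is
$\Phi_\ell=\sum_q\gamma_qe^{i\omega_qt}C_q+{\rm h.c.}$, where each $C_q$ is a channel operator $A_\ell^{XY}$.
By Sec.~\ref{sm:channels}, $\|C_q\|\le1$, $|\omega_q|\ge\Gamma$ and $\sum_q|\gamma_q|=42\kappa$.
Define the Hermitian operators
\begin{equation}
Y_\ell(t)=\sum_q\frac{\gamma_q}{i\omega_q}e^{i\omega_qt}C_q+{\rm h.c.},\qquad Y=\sum_\ell Y_\ell,\qquad \dot Y=\Phi .
\end{equation}
Any combination $C$ of channel operators raises $n^b_{\ell+1}$ from $0$ to $1$, so $\|C+C^\dagger\|=\|C\|$.
The resonant hopping has norm at most $2\kappa$.
The $TT$ term and the full hopping each have norm at most $6\kappa$.
Assigning at most two on-site terms of Eq.~\eqref{eq:D} to each bond gives
\begin{equation}
\|Y_\ell\|\le\xi,\qquad\|K_\ell\|\le\lambda,\qquad\|K_\ell+\Phi_\ell\|\le\lambda .
\label{eq:norms}
\end{equation}
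The estimates below use only these three bounds.

\subsection{Spreading of local operators}

Let $W(t,s)$ be the propagator of any nearest-neighbor Hamiltonian $\sum_\ell h_\ell(t)$, and let $\int_0^t\max_\ell\|h_\ell\|\,ds\le\tau$.
Take $O$ supported on an interval of $w$ sites, and set $O'=W(t,0)^\dagger OW(t,0)$.
For $Q$ supported to one side of the interval at distance $d\ge1$, the Lieb--Robinson bound reads \cite{lr}
\begin{equation}
\|[O',Q]\|\le2\|O\|\|Q\|\min\{1,(2\tau)^d/d!\}.
\label{eq:lr}
\end{equation}
To verify the constants, let $\mu_d(s)$ be the supremum of $\|[O,W(t,s)QW(t,s)^\dagger]\|$ over such $Q$ of unit norm at distance at least $d$.
Bonds that lie entirely at distance $\ge d$ keep $Q$ in that region, and only one other bond acts on it.
Duhamel's formula then gives $\mu_d(s)\le2\int_s^t\max_\ell\|h_\ell(s')\|\,\mu_{d-1}(s')\,ds'$.
Iterating from $\mu_0\le2\|O\|$ yields Eq.~\eqref{eq:lr}.

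Since $(2\tau)^d/d!\le e^{2e\tau-d}$, the minima in Eq.~\eqref{eq:lr} sum over $d\ge1$ to at most $2e\tau+1$.
Let $Q_\ell$ act on the $\ell$th translate of a window of $r$ sites.
At most $w+r-1$ windows meet the support of $O$, and at most two lie at each distance $d\ge1$.
Therefore
\begin{equation}
\sum_\ell\|[O',Q_\ell]\|\le2\|O\|\max_\ell\|Q_\ell\|\,(w+r+1+4e\tau).
\label{eq:sum}
\end{equation}

\subsection{Removal of the fast terms}

Let $\mathcal U(t)$ be the full interaction-picture propagator, and let $W$ now be the propagator of $K$.
Put $\widetilde{\mathcal U}(t)=e^{iY(t)}\mathcal U(t)e^{-iY(0)}$.
Its generator is
\begin{equation}
e^{iY}(K+\Phi)e^{-iY}-\int_0^1e^{i\theta Y}\Phi e^{-i\theta Y}d\theta
=K+\sum_\ell\int_0^1e^{i\theta Y}\,i[Y,K_\ell+\theta\Phi_\ell]\,e^{-i\theta Y}d\theta ,
\end{equation}
where the terms containing $\Phi$ have been integrated by parts in $\theta$.
By convexity, $\|K_\ell+\theta\Phi_\ell\|\le\lambda$.
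Each commutator involves three terms of $Y$, acts on four sites and has norm at most $6\xi\lambda$.

Duhamel's formula bounds the effect of this remainder by its commutator with $O(s)=W(t,s)^\dagger OW(t,s)$, integrated over $s$.
We move the conjugation by $e^{i\theta Y}$ onto $O(s)$.
The operator $e^{-i\theta Y}O(s)e^{i\theta Y}$ results from nearest-neighbor evolution with $\tau\le\lambda(t-s)+\xi$.
Equation~\eqref{eq:sum} with $r=4$ then gives
\begin{equation}
\|\widetilde{\mathcal U}^\dagger O\widetilde{\mathcal U}-W^\dagger OW\|
\le12\xi\|O\|\bigl[(w+5+4e\xi)\lambda t+2e(\lambda t)^2\bigr].
\end{equation}
It remains to undo the two rotations.
The final one changes $O$ by at most $\|[Y(t),O]\|\le2\xi\|O\|(w+1)$.
By Eq.~\eqref{eq:sum} with $r=2$, the initial one changes $W^\dagger OW$ by at most $2\xi\|O\|(w+3+4e\lambda t)$.
For $\xi\le1/10$, the three contributions add up to
\begin{equation}
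\|\mathcal U^\dagger O\,\mathcal U-W^\dagger OW\|
\le\xi\|O\|\bigl[4w+8+(12w+95)\lambda t+66(\lambda t)^2\bigr]
\le66\,\xi\|O\|(w+\lambda t)(1+\lambda t).
\end{equation}
For $\xi>1/10$, the last expression exceeds the trivial bound $2\|O\|$.
An observable that commutes with $H_0$ is the same in the laboratory and interaction pictures.
Taking the expectation value in an encoded state proves Eq.~\eqref{eq:bound}.
No derivative of $K$ was used, so $\Delta$ and $\delta$ may depend on time.

\section{SU($N$) at arbitrary truncation}
\label{sm:sun}

\subsection{Gauge-invariant states}

Take Eq.~\eqref{eq:lgt} with $N$ colors, trivial boundary representations and a fixed quark number.
A physical basis state is built from one invariant tensor per site.
This tensor couples the incoming representation $R_{\ell-1}$ and the matter representation $\Lambda^{n_\ell}\mathbb C^N$ to the outgoing representation $R_\ell$.
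Pieri's rule states that $R\otimes\Lambda^n\mathbb C^N$ contains exactly once each diagram with at most $N$ rows that is obtained from $R$ by adding $n$ boxes in distinct rows \cite{fulton}.
If we keep full columns instead of deleting them, the basis states are labeled by row lengths $y_\ell\in\mathbb Z^N$ with
\begin{equation}
y_{-1}=0,\qquad y_\ell^1\ge\cdots\ge y_\ell^N,\qquad y^1_\ell-y^N_\ell\le F,\qquad
y_\ell-y_{\ell-1}\in\{0,1\}^N .
\label{eq:rows}
\end{equation}
The last diagram $y_{L-1}$ is a fixed rectangle with $N$ rows, and $n_\ell=\sum_i(y^i_\ell-y^i_{\ell-1})$.
For $N=2$ and $3$ these labels are equivalent to the loop-string-hadron basis \cite{lsh}.

A hop across link $\ell$ changes the number of boxes in $y_\ell$ by $\pm1$, and multiplies $R_\ell$ by the fundamental representation or its dual, respectively.
It leaves all other diagrams unchanged.
Hence it changes one $y^i_\ell$ by $\pm1$.
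Fix one normalized tensor for each triple $(R,n,R')$, and order the fermions by site.
The matrix element, including its sign, then involves only the tensors at sites $\ell$ and $\ell+1$.
It is a function of $(R_{\ell-1},n_\ell,R_\ell,n_{\ell+1},R_{\ell+1})$ before and after the hop.

\subsection{Atomic registers}

Let $M=2^q$ with $q=\max\{2,\lceil\log_2(F+1)\rceil\}$.
Store each $y^i_\ell$ modulo $M$ in the $q$-bit reflected Gray code, in which cyclically consecutive residues differ in one bit.
This gives $k=Nq$ bits $z_{\ell s}$ per link.
Each bit is an atom in its own internal state, occupying the left well for $z_{\ell s}=0$ and the right well for $z_{\ell s}=1$.
Even and odd links use different internal states, and the boundary registers are immobile.
Every gauge transition now moves exactly one atom.

The occupations at site $\ell$ determine both adjacent registers.
Call them valid if they arise from a pair of diagrams obeying Eq.~\eqref{eq:rows}.
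Because $M>F$, valid occupations determine $R_{\ell-1}$, $R_\ell$ and the increment $y_\ell-y_{\ell-1}$.

Suppose that moving one atom on link $\ell$ of an encoded state leaves both adjacent sites valid.
In each row, the sum of the two increments lies in $\{0,1,2\}$ and is unchanged modulo $M\ge4$.
It is therefore unchanged as an integer.
The new configuration thus encodes a basis state that differs only in $y_\ell$.
We assign to such a move the corresponding matrix element of the gauge Hamiltonian, and assign zero to every other move.
These amplitudes depend only on the registers of links $\ell-1$, $\ell$ and $\ell+1$.

\subsection{Spectral selection}

Let the interactions be
$\hat H_0=\sum_\ell\sum_{s<s'}V^{(\ell)}_{ss'}\hat n_{\ell s}\hat n_{\ell s'}$, with $V^{(\ell)}$ symmetric and dependent on the parity of $\ell$.
Moving atom $s$ to the right across link $\ell$ changes this energy by
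\begin{equation}
{\rm const}+\sum_{s'\ne s}\bigl(V^{(\ell)}_{ss'}+V^{(\ell+1)}_{ss'}\bigr)z_{\ell s'}
-\sum_rV^{(\ell)}_{sr}z_{\ell-1,r}-\sum_rV^{(\ell+1)}_{sr}z_{\ell+1,r}.
\label{eq:freq}
\end{equation}
Here $s'$ runs over the internal states of link $\ell$, and $r$ over those of its neighbors.
The $3k-1$ coefficients are linearly independent functions of the interaction parameters.
Outside a finite union of hyperplanes, the $2^{3k-1}$ configurations of the other bits therefore give distinct energies.

Let $\hat D=\sum_\ell\hat d_\ell$, where $d_\ell$ equals $m(-1)^\ell n_\ell+g^2E_\ell^2/2$ on valid occupations of site $\ell$ and zero otherwise.
Pass to the interaction picture of the on-site operator $\hat H_0-\hat D$.
The static term left over is $\hat D$, and the frequencies in Eq.~\eqref{eq:freq} shift by at most $4\max_\ell\|\hat d_\ell\|$.
For sufficiently strong interactions, the frequencies of each internal state remain separated by some $\Gamma>0$, which grows with the interaction scale.

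For each internal state, modulate its tunneling with one tone per configuration of the other bits, at that configuration's frequency and with the amplitude assigned above.
The static terms then preserve the encoded space and equal the truncated gauge Hamiltonian on it.
Every other term oscillates at a frequency of at least $\Gamma$.
Equation~\eqref{eq:norms} holds with $\xi\le C\kappa/\Gamma$ and $\lambda\le C(\kappa+|m|+g^2)$, where $C$ depends only on $N$ and $F$.
The argument of Sec.~\ref{sm:error} then gives Eq.~\eqref{eq:bound} for this model, uniformly in $L$.

\end{document}
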